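\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\W{\mathcal W}
\def\Ind{{\rm Ind}}
\def\ip{{\rm ip}}
\def\ps{{\rm ps}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bU{{\bf U}}
\def\bV{{\bf V}}
\def\ep{\varepsilon}

\begin{document}
\title{IP-independence and weakly mixing sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a topological dynamical system has a non-trivial weakly mixing set, in the sense of Blanchard and Huang, if and only if two disjoint closed sets are independent along an infinite IP-set. Thus this form of chaos is a property of combinatorial independence, as positive entropy and non-tameness are. It is also equivalent to the presence of an $\ell_1$-basis along an IP-set in the orbit of a continuous function, and to the existence of a non-trivial weakly mixing set in the induced system on probability measures. Unlike Li--Yorke chaos, it passes to every extension.

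Moreover, the two questions and the conjecture in the paper of Huang, Li and Ye on family independence are settled. IP-sets have the dynamical Ramsey property, piecewise syndetic sets do not, and $\F$-independence of measure-preserving systems is not preserved by products.
\end{abstract}

\maketitle

\section{Introduction}

A {\it topological dynamical system} (t.d.s.) is a pair $(X,T)$ in which $X$ is a compact metric space and $T$ is a continuous map of $X$ onto itself. A set $F\subseteq\Z_+$ is an {\it independence set} for subsets $A_1,\dots,A_k$ of $X$ if every itinerary along a finite part of $F$ is followed by some point, that is, if
$$\bigcap_{j\in J}T^{-j}A_{s(j)}\ne\emptyset$$
for all nonempty finite $J\subseteq F$ and all $s:J\to\{1,\dots,k\}$. Several basic dichotomies are governed by the size of these sets. There are two disjoint closed sets with (1) an independence set of positive density iff the entropy is positive; (2) an infinite independence set iff the system is not tame; (3) arbitrarily large finite independence sets iff it is not null \cite{HY,KL}. Each of the three properties is witnessed by pairs of points, passes to extensions, and gives rise to a maximal factor. See \cite{GL} for a survey.

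Huang, Li and Ye \cite{HLY} studied independence along an arbitrary family $\F$ of subsets of $\Z_+$. They proved that a t.d.s. is weakly mixing iff every tuple of nonempty open sets is independent along an IP-set. They also isolated the condition on $\F$ that makes a local theory possible, the {\it dynamical Ramsey property}. They asked whether it follows from the ordinary Ramsey property, and whether the IP-sets and the piecewise syndetic sets have it \cite[Questions 3.11 and 3.12]{HLY}. (A sequel on localization is announced there; we have not seen it.) Independence along arbitrarily long {\it finite} IP-sets is a different notion, which is tied to nilsystems \cite{DDMSY}.

A local form of weak mixing had arisen earlier in the study of chaos. Following Xiong and Yang \cite{XY}, Blanchard and Huang \cite{BH} called a closed set $K$ {\it weakly mixing} if for any open sets $U_1,\dots,U_k,V_1,\dots,V_k$ meeting $K$ there is an $n\in\N$ with
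$$K\cap U_i\cap T^{-n}V_i\neq\emptyset\qquad(1\le i\le k).$$
A t.d.s. is {\it partially weakly mixing} if it has such a set with more than one point. This is a strong form of Li--Yorke chaos. Indeed, $K$ then contains a dense countable union $B$ of Cantor sets such that every continuous map from a subset of $B$ into $K$ is a pointwise limit of iterates of $T$ \cite{BH}. Systems of positive entropy \cite{BH} and minimal systems which are not PI \cite{Li} are partially weakly mixing. Blanchard \cite[Section 3]{B09} argued that a notion of partial chaos ought to survive the passage to an extension, and pointed out that Li--Yorke chaos does not. Uniformly chaotic sets lift through extensions of minimal systems \cite{AGHSY}. We know of no earlier lifting theorem for weakly mixing sets.

In this paper it is shown that the two local notions coincide: {\it a t.d.s. is partially weakly mixing iff two disjoint closed sets are independent along an IP-set}. More precisely, if closed sets $A_1,\dots,A_k$ are independent along an IP-set, then their union contains a weakly mixing set which meets each of them (Theorem~\ref{main}). It follows that the IP-sets have the dynamical Ramsey property, and that every extension of a partially weakly mixing system is partially weakly mixing (Theorem~\ref{lift}). It also follows that a minimal system which is not partially weakly mixing is disjoint from all weakly mixing systems. For distal systems this is a theorem of Furstenberg \cite{F}.

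We then obtain a dichotomy parallel to the one for tame systems \cite{R,Ko,GM,KL}. Partial weak mixing is equivalent to each of the following (Theorem~\ref{dichotomy}): (1) the translates of some continuous function along an IP-set form an $\ell_1$-basis; (2) the enveloping semigroup contains the Stone--\v Cech compactification of an IP-set; (3) the induced system on probability measures is partially weakly mixing. The last equivalence is the analogue of the theorem of Glasner and Weiss \cite{GW} on zero entropy.

Moreover, the piecewise syndetic sets are shown not to have the dynamical Ramsey property, which completes the answer to both questions above. We also disprove the product conjecture \cite[Conjecture 6.11]{HLY}. We do not classify all families with the dynamical Ramsey property.

The passage from a weakly mixing set to IP-independence is the doubling argument of \cite[Theorem 5.1]{HLY}; see also \cite{LOZ}. The converse is the main point. An independence set provides one point for each itinerary, with no control on the relative position of these points, whereas a weakly mixing set has to contain witnesses for all of its own itineraries. In \cite{BH,Li} such sets are found in the fibres over a factor supplied by entropy theory or by a structure theorem. We use instead a transfinite derivation in the hyperspace. It plays the role of the Furstenberg tower, and requires neither minimality nor an invariant measure. Its last step is a Baire category argument of the kind used in \cite{BH}. The estimate behind the derivation is a relative, qualitative version of a combinatorial lemma of Li and Liu \cite{LL}, and our treatment of probability measures is modelled on theirs. The proof of the estimate uses the bounded alternation argument from model theory \cite[Chapter 2]{S}.

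The paper is organized as follows. Section 2 contains definitions and three elementary lemmas. The derivation is introduced in Section 3. In Section 4 we localize IP-independence and lift weakly mixing sets, and in Section 5 we prove the dichotomy. Piecewise syndetic sets are treated in Section 6 and products in Section 7. The combinatorial estimate is proved in the Appendix.

Throughout, $\Z_+=\{0,1,\dots\}$, $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$. Intervals $[a,b)$ consist of integers. We write $C(X)$ for the real continuous functions on $X$, $M(X)$ for the Borel probability measures with the weak$^*$ topology, and $2^X$ for the nonempty closed subsets with the Hausdorff metric. Results of \cite{HLY} are numbered as in its version of August 2010.

\section{Preliminary}

A {\it family} is a collection $\F$ of infinite subsets of $\Z_+$ which contains $\Z_+$ and is closed under taking supersets. It has the {\it Ramsey property} if $F_1\cup F_2\in\F$ forces $F_1\in\F$ or $F_2\in\F$.

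An {\it IP-set} is the set of all sums $\sum_{i\in I}n_i$, with $I\subseteq\N$ finite and nonempty, for some sequence $(n_i)$ in $\N$. The sets containing an IP-set form the family $\F_\ip$. By grouping the generators, we can pass to an IP-subset with $n_{i+1}>n_1+\dots+n_i$ for all $i$. Different index sets then give different sums. Note also that a cofinite subset of an IP-set belongs to $\F_\ip$.

A set is {\it $L$-dense} in an interval if it meets every subinterval with $L$ elements. It is {\it piecewise syndetic} if, for some $L$, it is $L$-dense in arbitrarily long intervals. These sets form the family $\F_\ps$. Both $\F_\ip$ and $\F_\ps$ are well known to have the Ramsey property.

Let $(X,T)$ be a t.d.s. and $\bA=(A_1,\dots,A_k)$ a tuple of subsets of $X$. The collection of its independence sets is denoted by $\Ind\bA$.

\begin{de}[\cite{HLY}]
A family $\F$ has the {\it dynamical Ramsey property} if the following holds in every t.d.s. Whenever $A_{1,1},A_{1,2},A_2,\dots,A_k$ are closed and $(A_{1,1}\cup A_{1,2},A_2,\dots,A_k)$ has an independence set in $\F$, so does $(A_{1,a},A_2,\dots,A_k)$ for some $a\in\{1,2\}$.

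A tuple of points $(x_1,\dots,x_k)$ is {\it $\F$-independent} if $\Ind(U_1,\dots,U_k)\cap\F\neq\emptyset$ for all neighborhoods $U_i$ of $x_i$.
\end{de}

We say that a set $K$ {\it meets} $\bA$ if it meets every entry of $\bA$. For a nonempty finite $W\subseteq\Z_+$ we put
$$\bA^W=\Big(\bigcap_{w\in W}T^{-w}A_{s(w)}\Big)_{s\in[k]^W}.$$
If $K$ meets $\bA^W$, then it meets $\bA^V$ for all nonempty $V\subseteq W$. It also meets $\bB^W$ whenever each entry of $\bB$ contains an entry of $\bA$.

The following remark on $2^X$ will be used several times. Suppose that $K$ is covered by finitely many $\ep$-balls with centres in $K$. Then a closed set which lies in the union of these balls and meets each of them is within $2\ep$ of $K$.

We allow weakly mixing sets to be singletons, and call the others {\it non-trivial}. Thus $\{x\}$ is weakly mixing iff $x$ is recurrent. The image of a weakly mixing set under a continuous equivariant map is weakly mixing. We denote by $\W(X)$ the closure in $2^X$ of the collection of all weakly mixing sets.

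\begin{lem}\label{double}
If a weakly mixing set $K$ meets a tuple $\bU$ of open sets, then there is an IP-set $F$ such that $K$ meets $\bU^W$ for every nonempty finite $W\subseteq F$. In particular $F\in\Ind\bU$.
\end{lem}
\begin{proof}
Put $W_0=\{0\}$ and suppose that $K$ meets $\bU^{W_j}$. There is an $n_{j+1}\in\N$ such that $K\cap U\cap T^{-n_{j+1}}V\ne\emptyset$ for all entries $U,V$ of $\bU^{W_j}$. Then $K$ meets $\bU^{W_{j+1}}$, where $W_{j+1}=W_j\cup(W_j+n_{j+1})$. Take for $F$ the IP-set generated by $(n_j)$.
\end{proof}

\begin{lem}\label{tail}
If $\Ind\bA\cap\F_\ip\ne\emptyset$, then there are arbitrarily large finite sets $W$ with $\Ind(\bA^W)\cap\F_\ip\neq\emptyset$.
\end{lem}
\begin{proof}
Let $F\in\Ind\bA$ be an IP-set with $n_{i+1}>n_1+\dots+n_i$. Put $W=\{n_1,\dots,n_m\}$, and let $F'$ be generated by $(n_i)_{i>m}$. Addition maps $W\times F'$ injectively into $F$. Hence $F'\in\Ind(\bA^W)$.
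\end{proof}

The next lemma is a variant of the coding in \cite[Proposition 4.2]{HLY}.

\begin{lem}\label{clopen}
Let $A_1,\dots,A_k$ be closed subsets of $X$. There are a factor map $\pi:(Z,R)\to(X,T)$ and pairwise disjoint clopen sets $C_i\subseteq\pi^{-1}A_i$ such that, for all finite $J\subseteq\Z_+$ and $s\in[k]^J$,
$$\bigcap_{j\in J}R^{-j}C_{s(j)}\neq\emptyset\iff\bigcap_{j\in J}T^{-j}A_{s(j)}\ne\emptyset.$$
\end{lem}
\begin{proof}
Put $A_0=X$ and
$$Z=\{(x,y)\in X\times\{0,\dots,k\}^{\Z_+}:T^nx\in A_{y(n)}\text{ for all }n\}.$$
Let $R$ be the product of $T$ and the shift. The set $Z$ is closed, and $RZ=Z$ because we may prepend the symbol $0$. Take $\pi(x,y)=x$ and $C_i=\{(x,y)\in Z:y(0)=i\}$. If $x$ follows $s$ along $J$, then extending $s$ by zeros gives a point of $Z$ which does the same. The converse is clear.
\end{proof}

\section{Independence: relative case}

In this section we require all itineraries to be realized inside one closed set, taken from a prescribed collection. We then iterate the resulting operation on collections.

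\begin{de}
A {\it complex} on $(X,T)$ is a nonempty closed set $\K\subseteq 2^X$ which contains, together with each of its members $K$, the set $TK$ and all nonempty closed subsets of $K$. We write
$$\K^{(r)}=\{(x_1,\dots,x_r)\in X^r:\{x_1,\dots,x_r\}\in\K\},$$
which is a closed subset of $X^r$.

A tuple $\bA$ is {\it $\K$-independent} if there are arbitrarily large finite sets $W$ for which some member of $\K$ meets $\bA^W$. The {\it derivative} $\K'$ consists of those $K\in2^X$ such that every tuple of open sets met by $K$ is $\K$-independent.
\end{de}

It is clear that the derivative is monotone in $\K$.

\begin{lem}\label{derivative}
If $\K$ is a complex, then $\K'$ is a complex contained in $\K$. It contains every weakly mixing set which belongs to $\K$.
\end{lem}
\begin{proof}
The last assertion follows from Lemma~\ref{double}. The set $\{x:\{x\}\in\K\}$ is nonempty, closed and invariant, so it contains a recurrent point. Hence $\K'\ne\emptyset$.

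Meeting a tuple of open sets is an open condition on $K$, so $\K'$ is closed. It is clearly closed under taking nonempty closed subsets. If $K\in\K'$ and $TK$ meets an open tuple $\bU$, then $K$ meets $T^{-1}\bU$, and $(T^{-1}\bU)^W=\bU^{W+1}$. Thus $TK\in\K'$.

Finally let $K\in\K'$, and let $\bU$ be a cover of $K$ by open $\ep$-balls with centres in $K$. Some $L\in\K$ meets $\bU^{\{w\}}$ for some $w$, so $T^wL$ meets $\bU$. Choosing a point of $T^wL$ in each ball, we get a member of $\K$ within $2\ep$ of $K$. Therefore $K\in\K$.
\end{proof}

Define complexes $\D_\alpha(X)$, for all ordinals $\alpha$, by
$$\D_0(X)=2^X,\qquad\D_{\alpha+1}(X)=\D_\alpha(X)',\qquad\D_\lambda(X)=\bigcap_{\alpha<\lambda}\D_\alpha(X)\quad(\lambda\text{ a limit}).$$
This is a decreasing chain of closed subsets of a compact metric space. Hence it is constant from some countable ordinal on, and we call its final value $\D_\infty(X)$. For example, consider the map $(x,y)\mapsto(x+\theta,y+x)$ of the torus. The members of $\D_1$ lie in vertical circles, and the members of $\D_2$ are singletons.

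\begin{thm}\label{kernel}
For every t.d.s. one has $\D_\infty(X)=\W(X)$.
\end{thm}
\begin{proof}
Write $\D=\D_\infty(X)$, so that $\D'=\D$. By Lemma~\ref{derivative} and induction, every weakly mixing set lies in $\D$. Thus $\W(X)\subseteq\D$.

For $j\in\N$, let $\G_j$ be the set of $K\in2^X$ for which there are an $n\in\N$ and open sets $U_1,\dots,U_k$ of diameter less than $1/j$, covering $K$, such that
$$K\cap U_a\cap T^{-n}U_b\neq\emptyset\qquad(a,b\in[k]).$$
Each $\G_j$ is open. Every $K\in\bigcap_j\G_j$ is weakly mixing: given finitely many open sets meeting $K$, each of them contains some $U_a$ once $j$ is large. By Baire's theorem, it now suffices to show that $\G_j\cap\D$ is dense in $\D$.

Let $K\in\D$ and $\ep<1/(2j)$. Let $\bU$ be a cover of $K$ by open $\ep$-balls with centres in $K$. Since $K\in\D'$, some $L\in\D$ meets $\bU^{\{v,w\}}$ with $v<w$. Put $n=w-v$. Then $T^vL$ meets all the sets $U_a\cap T^{-n}U_b$. Choose a point of $T^vL$ in each of them. The resulting finite set belongs to $\G_j\cap\D$ and is within $2\ep$ of $K$.
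\end{proof}

To control one step of the derivation we need the following combinatorial estimate. Its proof is postponed to the Appendix. Here $\E_s$ denotes the average over all $s\in[r]^W$.

\begin{prop}\label{estimate}
Let $\K$ be a complex, and let $g_1,\dots,g_r\in C(X)$ satisfy $\sum_{i}g_i(x_i)\le0$ for all $(x_1,\dots,x_r)\in(\K')^{(r)}$. For every $\ep>0$ there is an $N$ such that
$$\E_s\,\max_{x\in L}\sum_{w\in W}g_{s(w)}(T^wx)\le\ep|W|$$
for all $L\in\K$ and all finite $W\subseteq\Z_+$ with $|W|\ge N$.
\end{prop}

\begin{cor}\label{step}
Every $\K$-independent tuple of closed sets is met by a member of $\K'$.
\end{cor}
\begin{proof}
Let $\bA=(A_1,\dots,A_r)$ be a counterexample. By compactness there is a $\delta>0$ with $\sum_id(x_i,A_i)\ge r\delta$ on $(\K')^{(r)}$. Put $g_i=\delta-d(\cdot,A_i)$. If $L\in\K$ meets $\bA^W$, then the maximum in Proposition~\ref{estimate} equals $\delta|W|$ for every $s$. This is impossible for large $W$.
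\end{proof}

\section{Localization of $\F_\ip$-independence}

\subsection{General discussion}
In this subsection we prove the converse of Lemma~\ref{double} and deduce the dynamical Ramsey property of $\F_\ip$.

\begin{thm}\label{main}
Let $(X,T)$ be a t.d.s. and let $A_1,\dots,A_k$ be closed subsets of $X$ with $\Ind(A_1,\dots,A_k)\cap\F_\ip\neq\emptyset$. Then $A_1\cup\dots\cup A_k$ contains a weakly mixing set which meets every $A_i$.
\end{thm}
\begin{proof}
Call a tuple of closed sets, of any length, {\it good} if it has an independence set in $\F_\ip$. We claim that for each ordinal $\alpha$, every good tuple is met by a member of $\D_\alpha(X)$.

For $\alpha=0$ the set $X$ will do. Assume the claim for $\alpha$, and let $\bB$ be good. By Lemma~\ref{tail}, $\bB^W$ is good for arbitrarily large $W$, and each such tuple is met by a member of $\D_\alpha(X)$. Thus $\bB$ is $\D_\alpha(X)$-independent. By Corollary~\ref{step} it is met by a member of $\D_{\alpha+1}(X)$. At a limit ordinal the claim follows from compactness, since meeting a tuple of closed sets is a closed condition in $2^X$. This proves the claim.

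Now take $\pi:Z\to X$ and $C_1,\dots,C_k$ from Lemma~\ref{clopen}. The tuple $(C_1,\dots,C_k)$ is good. The claim, applied to $Z$, gives points $z_i\in C_i$ with $\{z_1,\dots,z_k\}\in\D_\infty(Z)$. The closed sets which lie in $\bigcup_iC_i$ and meet every $C_i$ form an open neighborhood of $\{z_1,\dots,z_k\}$ in $2^Z$. By Theorem~\ref{kernel} this neighborhood contains a weakly mixing set $K$. The set $\pi K$ is as required.
\end{proof}

\begin{cor}\label{ramsey}
The family $\F_\ip$ has the dynamical Ramsey property.
\end{cor}
\begin{proof}
Suppose that $(A_{1,1}\cup A_{1,2},A_2,\dots,A_k)$ has an independence set in $\F_\ip$. Apply Lemma~\ref{clopen} to the closed sets $A_{1,1},A_{1,2},A_2,\dots,A_k$. The resulting tuple $(C_{1,1}\cup C_{1,2},C_2,\dots,C_k)$ has the same independence set. By Theorem~\ref{main} it is met by a weakly mixing set, and this set meets $(C_{1,a},C_2,\dots,C_k)$ for some $a$. The latter tuple consists of open sets, so it has an independence set in $\F_\ip$ by Lemma~\ref{double}. The same set belongs to $\Ind(A_{1,a},A_2,\dots,A_k)$.
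\end{proof}

\begin{cor}\label{tuples}
A tuple $(x_1,\dots,x_k)$ is $\F_\ip$-independent if and only if $\{x_1,\dots,x_k\}\in\W(X)$.
\end{cor}
\begin{proof}
If the tuple is $\F_\ip$-independent, apply Theorem~\ref{main} to the closed $\ep$-balls around its points and let $\ep\to0$. Conversely, let $\{x_1,\dots,x_k\}\in\W(X)$. Any tuple of open neighborhoods of the $x_i$ is then met by a weakly mixing set, and Lemma~\ref{double} applies.
\end{proof}

\subsection{Extensions and disjointness}

\begin{thm}\label{lift}
Let $\pi:(X,T)\to(Y,S)$ be a factor map. Every weakly mixing set of $Y$ is a limit in $2^Y$ of images of weakly mixing sets of $X$, and
$$\W(Y)=\{\pi K:K\in\W(X)\}.$$
In particular, every extension of a partially weakly mixing t.d.s. is partially weakly mixing, and hence Li--Yorke chaotic.
\end{thm}
\begin{proof}
Let $L\subseteq Y$ be weakly mixing. Cover it by closed $\ep$-balls $B_1,\dots,B_k$ with centres in $L$. By Lemma~\ref{double}, applied to the open balls, they have an independence set in $\F_\ip$. Since $\pi$ is onto, so do the sets $\pi^{-1}B_i$. Theorem~\ref{main} gives a weakly mixing set $K\subseteq X$ such that $\pi K$ lies in $\bigcup_iB_i$ and meets every $B_i$. Thus $\pi K$ is within $2\ep$ of $L$. If $L$ is non-trivial and $\ep$ is small, then $K$ is non-trivial.

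The equality follows because $K\mapsto\pi K$ is continuous and preserves weak mixing, and $\W(X)$ is compact.
\end{proof}

\begin{cor}\label{disjoint}
The following hold:
\begin{enumerate}
\item Every t.d.s. has a maximal factor which is not partially weakly mixing.
\item A minimal t.d.s. which is not partially weakly mixing is disjoint from every weakly mixing t.d.s.
\end{enumerate}
\end{cor}
\begin{proof}
For a family $\F$ with the dynamical Ramsey property, \cite[Theorem 3.6]{HLY} gives two statements, by arguments going back to Blanchard \cite{B93}. Every t.d.s. has a maximal factor without non-diagonal $\F$-independent pairs. A minimal t.d.s. without such pairs is disjoint from any t.d.s. all of whose pairs are $\F$-independent.

By Corollary~\ref{ramsey} these apply to $\F_\ip$. By Corollary~\ref{tuples}, a t.d.s. has a non-diagonal $\F_\ip$-independent pair iff it is partially weakly mixing. In a weakly mixing t.d.s. all pairs are $\F_\ip$-independent \cite[Theorem 5.1]{HLY}.
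\end{proof}

\section{Characterizations of partial weak mixing}

The {\it enveloping semigroup} $E(X)$ is the closure of $\{T^n:n\in\Z_+\}$ in $X^X$. For $F\subseteq\Z_+$, the map $n\mapsto T^n$ extends to a continuous map from the Stone--\v Cech compactification $\beta F$ to $E(X)$. The map induced by $T$ on $M(X)$ is again denoted by $T$.

\begin{thm}\label{dichotomy}
For a t.d.s. $(X,T)$ the following are equivalent:
\begin{enumerate}
\item $(X,T)$ is partially weakly mixing.
\item Two disjoint closed subsets of $X$ have an independence set in $\F_\ip$.
\item There is a non-diagonal $\F_\ip$-independent pair.
\item There is no ordinal $\alpha$ for which $\D_\alpha(X)$ consists of singletons.
\item $(M(X),T)$ is partially weakly mixing.
\item For some $f\in C(X)$ and some IP-set $F$, the functions $f\circ T^n$, $n\in F$, are equivalent to the standard basis of $\ell_1(F)$.
\item For some IP-set $F$, the map $\beta F\to E(X)$ is injective.
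\end{enumerate}
\end{thm}

Conditions (5), (6) and (7) require some preparation, and we take them in turn. A {\it coupling} of $\mu_1,\dots,\mu_r\in M(X)$ is a measure in $M(X^r)$ with these marginals.

\begin{thm}\label{measures}
If $\{\mu_1,\dots,\mu_r\}\in\W(M(X))$, then $\mu_1,\dots,\mu_r$ have a coupling supported on the $\F_\ip$-independent $r$-tuples of $X$.
\end{thm}
\begin{proof}
For a complex $\K$ on $X$, let $\widehat\K$ be the collection of nonempty closed sets $P\subseteq M(X)$ such that, for every $r$, any $\mu_1,\dots,\mu_r\in P$ have a coupling supported on $\K^{(r)}$. Limits of such couplings, and their images under $T\times\dots\times T$, are again supported on $\K^{(r)}$. Hence $\widehat\K$ is a complex on $M(X)$. We claim that
\begin{equation}\label{hat}
(\widehat\K)'\subseteq\widehat{\K'}.
\end{equation}

Suppose that $\mu_1,\dots,\mu_r\in P\in(\widehat\K)'$ have no coupling supported on $(\K')^{(r)}$. The tuples of marginals of probability measures on $(\K')^{(r)}$ form a compact convex subset of $M(X)^r$. Separate $(\mu_1,\dots,\mu_r)$ from this set by the Hahn--Banach theorem, and subtract a constant. We obtain $g_i\in C(X)$ and $\ep>0$ with
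$$\sum_ig_i(x_i)\le0\ \text{ on }(\K')^{(r)},\qquad\frac1r\sum_i\int g_i\,d\mu_i=2\ep.$$
The set $P$ meets the open sets $O_i=\{\nu:\int g_i\,d\nu>\int g_i\,d\mu_i-\ep\}$. So there are arbitrarily large $W$ and measures $\nu_s$, $s\in[r]^W$, all in one member of $\widehat\K$, such that $T^w\nu_s\in O_{s(w)}$ for $w\in W$. Let $\lambda$ be a coupling of the $\nu_s$ supported on the tuples $(x_s)$ with $\{x_s:s\in[r]^W\}\in\K$. Then
$$\ep|W|<\E_s\sum_{w\in W}\int g_{s(w)}\circ T^w\,d\nu_s=\int\E_s\sum_{w\in W}g_{s(w)}(T^wx_s)\,d\lambda.$$
For large $W$ the last integrand is at most $\ep|W|$, by Proposition~\ref{estimate}. This contradiction proves \eqref{hat}.

It follows by induction that $\D_\alpha(M(X))\subseteq\widehat{\D_\alpha(X)}$ for every $\alpha$. For $\alpha=0$ use product measures. At a successor use \eqref{hat} and the monotonicity of the derivative. At a limit, the couplings supported on the sets $\D_\beta(X)^{(r)}$, $\beta<\alpha$, form a decreasing chain of nonempty compact sets. A measure in their intersection is supported on $\D_\alpha(X)^{(r)}$. Now take $\alpha$ large, and apply Theorem~\ref{kernel} and Corollary~\ref{tuples}.
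\end{proof}

\begin{thm}\label{ell1}
A function $f\in C(X)$ is non-constant on some weakly mixing set if and only if there are an IP-set $F$ and a $\delta>0$ such that
\begin{equation}\label{lower}
\Big\|\sum_{n\in F}c_n\,f\circ T^n\Big\|_\infty\ge\delta\sum_{n\in F}|c_n|
\end{equation}
for all finitely supported real sequences $(c_n)$.
\end{thm}
\begin{proof}
Suppose that a weakly mixing set meets both $\{f<a\}$ and $\{f>b\}$, where $a<b$. By Lemma~\ref{double} these two sets are independent along an IP-set $F$. We argue as in \cite{R}. Given $(c_n)$, choose $x$ and $x'$ with $f(T^nx)>b$ and $f(T^nx')<a$ when $c_n>0$, and with the roles reversed when $c_n<0$. Then $\sum c_n(f(T^nx)-f(T^nx'))\ge(b-a)\sum|c_n|$. This gives \eqref{lower} with $\delta=(b-a)/2$.

Conversely, assume \eqref{lower}. By the Hahn--Banach theorem, for each $s\in\{-1,1\}^F$ there is a signed measure $\eta$ of norm at most $1$ with $\int f\circ T^n\,d\eta=\delta s(n)$ for all $n\in F$. Any such $\eta$ has the form $t\mu-(1-t)\nu$ with $\mu,\nu\in M(X)$ and $0\le t\le1$. Consider the t.d.s. of all triples $(\mu,\nu,t)$ under $T\times T\times{\rm id}$, and the function
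$$\Phi(\mu,\nu,t)=t\int f\,d\mu-(1-t)\int f\,d\nu.$$
Then $F$ is an independence set for $(\{\Phi=\delta\},\{\Phi=-\delta\})$. By Theorem~\ref{main}, $\Phi$ is non-constant on some weakly mixing set $K$.

The coordinate $t$ is constant on $K$, since the identity map has no non-trivial weakly mixing set. Hence one of the two projections of $K$ to $M(X)$ contains measures $\mu_1,\mu_2$ with $\int f\,d\mu_1\neq\int f\,d\mu_2$. This projection is weakly mixing, so $\{\mu_1,\mu_2\}$ belongs to the complex $\W(M(X))$. By Theorem~\ref{measures} there is an $\F_\ip$-independent pair $(x_1,x_2)$ with $f(x_1)\ne f(x_2)$. By Corollary~\ref{tuples}, $f$ is non-constant on a weakly mixing set close to $\{x_1,x_2\}$.
\end{proof}

\begin{lem}\label{envelope}
If $\beta F\to E(X)$ is injective, then for some $m\in\N$ a cofinite subset of $F$ is an independence set for two disjoint closed subsets of $X^m$.
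\end{lem}
\begin{proof}
We let $T$ act diagonally on $X^m$. For each $S\subseteq F$, the closures in $X^X$ of $\{T^n:n\in S\}$ and $\{T^n:n\in F\setminus S\}$ are disjoint. By compactness, their projections to some finite set of coordinates are disjoint. So there are an $m$, a point $z\in X^m$ and disjoint closed sets $B_1,B_2\subseteq X^m$ with
\begin{equation}\label{witness}
T^nz\in B_1\quad(n\in S),\qquad T^nz\in B_2\quad(n\in F\setminus S).
\end{equation}
We may take $B_1$ and $B_2$ to be finite unions of closed balls from a fixed countable collection. Then only countably many triples $(m,B_1,B_2)$ occur. For each triple, the sets $S$ admitting a point $z$ as in \eqref{witness} form a closed subset of $\{0,1\}^F$. By Baire's theorem one of these closed subsets contains a cylinder, determined by a finite set $F_0$. Then $F\setminus F_0\in\Ind(B_1,B_2)$.
\end{proof}

We can now assemble the equivalences.

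\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Lemma~\ref{double}, applied to two open sets with disjoint closures, gives (1)$\Rightarrow$(2). Theorem~\ref{main} gives (2)$\Rightarrow$(1). The singletons form a closed subset of $2^X$, so (1) holds iff $\W(X)$ has a member with more than one point. Hence (1)$\Leftrightarrow$(4) by Theorem~\ref{kernel}, and (1)$\Leftrightarrow$(3) by Corollary~\ref{tuples}.

Since $X$ embeds in $M(X)$, we have (1)$\Rightarrow$(5). A coupling of two distinct measures is not supported on the diagonal, so (5)$\Rightarrow$(3) by Theorem~\ref{measures}. Theorem~\ref{ell1} gives (1)$\Leftrightarrow$(6).

(2)$\Rightarrow$(7). Let $F$ be an IP-set in $\Ind(A_1,A_2)$, where $A_1$ and $A_2$ are closed and disjoint. Given distinct ultrafilters $p,q$ on $F$, choose $S\in p$ with $F\setminus S\in q$. By compactness there is an $x$ with $T^nx\in A_1$ for $n\in S$ and $T^nx\in A_2$ for $n\in F\setminus S$. The images of $p$ and $q$ in $E(X)$ send $x$ into $A_1$ and $A_2$ respectively, so they differ.

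(7)$\Rightarrow$(1). By Lemma~\ref{envelope} and Theorem~\ref{main}, some power $X^m$ has a non-trivial weakly mixing set. One of its coordinate projections is non-trivial.
\end{proof}

\section{Failure of localization for $\F_\ps$-independence}

In this section we show that the Ramsey property does not imply the dynamical Ramsey property. For a subshift $X$ we write $[a]_X=\{y\in X:y(0)=a\}$.

\begin{thm}\label{ps}
There is a subshift $X\subseteq\{0,1,2\}^\Z$ such that $\Z_+$ is an independence set for $([0]_X,[1]_X\cup[2]_X)$, while neither $([0]_X,[1]_X)$ nor $([0]_X,[2]_X)$ has a piecewise syndetic independence set. Thus $\F_\ps$ does not have the dynamical Ramsey property.
\end{thm}

We shall colour the $1$'s of each binary sequence with the colours $1$ and $2$. Every gap bound $L$ is defeated by prescribing the colour at a sparse set of sites. The next lemma does this for one value of $L$. A set of integers is {\it $D$-separated} if its distinct elements differ by at least $D$.

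\begin{lem}\label{marks}
For all $L,D\in\N$ there are an $M\in\N$ and patterns $\Omega_{F,a}:F\to\{0,1\}$, one for each $a\in\{1,2\}$ and each $F\subseteq[0,M)$ which is $L$-dense in $[0,M)$, with the following property.

For every $x\in\{0,1\}^\Z$ one can mark a $D$-separated set of sites, each with a colour $1$ or $2$, in such a way that whenever $t\in\Z$ and $x(t+f)=\Omega_{F,a}(f)$ for all $f\in F$, there are two sites $p,p'\in t+F$, both marked with colour $3-a$, with
$$x(p)=x(p')=1,\qquad 2D\le|p-p'|<M.$$
\end{lem}
\begin{proof}
Choose an $r$ and a surjection $\phi:\{0,1\}^r\to[0,L)\times\{1,2\}$. Choose intervals $S_1,\dots,S_r$ of length $L$ and, for every $\tau\in S_1\times\dots\times S_r$, an interval $[b_\tau,b_\tau+L)$. We take all of these at mutual distance at least $D$, inside $[D,N)$ for some $N$.

Given $x$, for each $t\in N\Z$ and each $\tau$ compute
$$(u,c)=\phi\big(x(t+\tau_1),\dots,x(t+\tau_r)\big),$$
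and mark the site $t+b_\tau+u$ with colour $c$. The marked sites are $D$-separated.

Let $G\subseteq[0,N)$ be $L$-dense in $[0,N)$, and let $a\in\{1,2\}$. Pick $\tau_i\in S_i\cap G$ for each $i$, then $u\in[0,L)$ with $b_\tau+u\in G$, and then $e$ with $\phi(e)=(u,3-a)$. Define $\omega_{G,a}:G\to\{0,1\}$ to be $e_i$ at $\tau_i$ and $1$ elsewhere. If $t\in N\Z$ and $x(t+\cdot)$ agrees with $\omega_{G,a}$ on $G$, then the site $p=t+b_\tau+u\in t+G$ has $x(p)=1$ and is marked with colour $3-a$.

It remains to deal with arbitrary $t$. Put $M=2N(N+1)$, and consider the disjoint intervals
$$J_i=i(N+1)+[0,N)\subseteq[0,M),\qquad0\le i<2N.$$
Let $F$ be $L$-dense in $[0,M)$, and put $G_i=(F\cap J_i)-i(N+1)$. Define $\Omega_{F,a}$ to be the translate of $\omega_{G_i,a}$ on each $F\cap J_i$, and $0$ on the rest of $F$. For any $t\in\Z$ there is an $i\in[0,N)$ with $t+i(N+1)\in N\Z$, and $i+N$ has the same property. The preceding paragraph now gives sites $p\in t+J_i$ and $p'\in t+J_{i+N}$. Their distance is less than $M$, and at least $N^2\ge2D$.
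\end{proof}

\begin{proof}[Proof of Theorem~\ref{ps}]
Put $D_1=1$. For $L=1,2,\dots$ in turn, apply Lemma~\ref{marks} with $D=D_L$ to get $M_L$ and patterns $\Omega^L_{F,a}$, and put $D_{L+1}=M_L+2D_L$. Call the patterns $a\cdot\Omega^L_{F,a}:F\to\{0,a\}$ {\it forbidden at level $L$}. Let $X$ be the subshift of all $y\in\{0,1,2\}^\Z$ in which no translate of a forbidden pattern occurs.

For some $L$, a piecewise syndetic set contains a translate of a set $F\subseteq[0,M_L)$ which is $L$-dense in $[0,M_L)$. Hence it is not an independence set for $([0]_X,[a]_X)$, for either value of $a$.

It remains to show that every $x\in\{0,1\}^\Z$ has the same zeros as some $y\in X$. By compactness it suffices to avoid the forbidden patterns of levels $L\le J$, for a given $J$. Let $Q_L$ be the set of sites marked at level $L$ for $x$. Going down from level $J$, put $P_J=Q_J$ and
$$P_L=P_{L+1}\cup\{p\in Q_L:|p-z|\ge D_L\text{ for all }z\in P_{L+1}\}.$$
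By induction $P_L$ is $D_L$-separated. Each site of $P_1$ enters at exactly one level, and we give it the colour of its mark at that level. All other sites get colour $1$. Let $y(p)$ be $x(p)$ times the colour of $p$.

Suppose that a translate of $a\cdot\Omega^L_{F,a}$ occurs in $y$, with $L\le J$. Then $\Omega^L_{F,a}$ occurs in $x$ at the same place. Take $p,p'\in Q_L$ from Lemma~\ref{marks}. We have $y(p)=y(p')=a$, while both sites are marked with $3-a$ at level $L$. So neither of them entered at level $L$. Therefore $L<J$, and there are $z,z'\in P_{L+1}$ with $|p-z|<D_L$ and $|p'-z'|<D_L$. Then
$$0<|z-z'|<M_L+2D_L=D_{L+1},$$
which contradicts the separation of $P_{L+1}$.
\end{proof}

\section{Finite product}

For a probability-preserving system, independence sets are defined by requiring the intersections to have positive measure. The system is {\it $\F$-independent} if every tuple of sets of positive measure has an independence set in $\F$. It was conjectured in \cite[Conjecture 6.11]{HLY} that, for every family $\F$, this property is preserved by finite products. A short example shows that it is not.

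\begin{prop}\label{product}
There are a family $\F$ and two $\F$-independent probability-preserving systems whose product is not $\F$-independent.
\end{prop}
\begin{proof}
Put $q_k=4^{k^2}$ for $k\in\N$. Congruences below are modulo $2$. For $j=0,1$, let $\sigma_j$ be the law on $\mathbb R/\Z$ of $\sum_{k\equiv j}\pm1/(4q_k)$, with independent fair signs. It is symmetric and non-atomic, and
$$\widehat\sigma_j(n)=\prod_{k\equiv j}\cos\frac{\pi n}{2q_k}.$$
As $l\to\infty$, we have $\widehat\sigma_j(q_l+m)\to0$ along $l\equiv j$ for each $m\in\Z$, and $\widehat\sigma_j(q_l)\to1$ along $l\not\equiv j$. Let $(X_j,\mu_j,T_j)$ be the Gaussian system with spectral measure $\sigma_j$; see \cite[Chapter 14]{CFS}. It is weakly mixing. By the two limits, it is mixing along $(q_l)_{l\equiv j}$ and rigid along $(q_l)_{l\not\equiv j}$.

Choose $A_j\subseteq X_j$ of measure $1/2$, and an infinite set $R_j\subseteq\{q_l:l\not\equiv j\}$ with $\sum_{n\in R_j}\mu_j(A_j\setminus T_j^{-n}A_j)<1/2$. Then
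$$B_j=A_j\cap\bigcap_{n\in R_j}T_j^{-n}A_j$$
has positive measure, and $B_j\cap T_j^{-n}A_j^c=\emptyset$ for $n\in R_j$. Let $\F$ be the family of infinite sets having two elements whose difference lies in $R_0\cup R_1$. In the product system, the pair $(B_0\times B_1,A_0^c\times A_1^c)$ has no independence set in $\F$.

On the other hand, let $\bA$ be a tuple of sets of positive measure in $X_j$. Since $T_j$ is mixing along $R_{1-j}$, there is an $n\in R_{1-j}$ for which all entries of $\bA^{\{0,n\}}$ have positive measure. In a weakly mixing system, every tuple of sets of positive measure has an infinite independence set \cite[Theorem 6.1]{HLY}. Let $H$ be one for $\bA^{\{0,n\}}$. Then $H\cup(H+n)$ belongs to $\Ind\bA\cap\F$.
\end{proof}

\section{Appendix}

Here we establish the estimate used in Sections 3 and 5.

\begin{proof}[Proof of Proposition~\ref{estimate}]
After rescaling we may assume that $|g_i|\le1$. It suffices to obtain the bound $3\ep|W|$. The compact set
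$$\Delta=\Big\{(x_1,\dots,x_r)\in X^r:\sum_ig_i(x_i)\ge\ep\Big\}$$
is disjoint from $(\K')^{(r)}$.

Let $(x_1,\dots,x_r)\in\Delta$. Then $\{x_1,\dots,x_r\}$ meets a tuple $\bV$ of open sets which is not $\K$-independent. Let $U_i$ be the intersection of the entries of $\bV$ which contain $x_i$, or $X$ if there are none. Each entry of $\bV$ contains some $U_i$, so $(U_1,\dots,U_r)$ is not $\K$-independent either. By compactness, $\Delta$ is covered by products $U_{p,1}\times\dots\times U_{p,r}$, $p\in[q]$, of open sets such that no tuple $\bU_p=(U_{p,1},\dots,U_{p,r})$ is $\K$-independent. (If $\Delta$ is empty, use one tuple of empty sets.) Fix an $m$ such that no member of $\K$ meets $\bU_p^V$, for any $p$ and any $V$ with $|V|=m$. Fix also an $\ell\ge m$ with
\begin{equation}\label{ell}
mq\,(1+4r^2\sqrt\ell)\le\ep\ell.
\end{equation}

Now let $L\in\K$. For each $V=\{v_1<\dots<v_m\}\subseteq\Z_+$ and each $p\in[q]$, choose $\sigma_p\in[r]^m$ with
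\begin{equation}\label{missing}
L\cap\bigcap_{j=1}^mT^{-v_j}U_{p,\sigma_p(j)}=\emptyset,
\end{equation}
and give $V$ the colour $(\sigma_1,\dots,\sigma_q)$. Call a set {\it homogeneous} if all its $m$-element subsets have the same colour. There are at most $r^{mq}$ colours. By Ramsey's theorem there is an $R$, independent of $L$, such that every set with $R$ elements has a homogeneous subset with $\ell$ elements. Removing such subsets one at a time, we split any finite $W$ into homogeneous sets of size $\ell$ and fewer than $R$ remaining points.

Let $H$ be one of these homogeneous sets, and let $x\in L$. By an {\it interval} we now mean a set of consecutive elements of $H$. Call an interval $I$ {\it rich} if $(T^{w_1}x,\dots,T^{w_r}x)\in\Delta$ for some $w_1,\dots,w_r\in I$, not necessarily distinct. In that case $\{T^wx:w\in I\}$ meets some $\bU_p$.

We claim that there are no $mq$ pairwise disjoint rich intervals. Otherwise $m$ of them, say $I_1<\dots<I_m$, share the same $p$. Let $(\sigma_1,\dots,\sigma_q)$ be the colour of $H$, and choose $v_j\in I_j$ with $T^{v_j}x\in U_{p,\sigma_p(j)}$. This contradicts \eqref{missing}, and the claim follows.

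Scan $H$ from left to right. Whenever the current interval first becomes rich, set its last point aside and start a new interval. By the claim, this splits $H$ into fewer than $mq$ single points and at most $mq$ nonempty intervals which are not rich. For such an interval $I$, the numbers $\gamma_i=\max_{w\in I}g_i(T^wx)$ satisfy $\sum_i\gamma_i<\ep$. For $s\in[r]^W$ put
$$d_H(s)=\max_{I,\,i}\Big||I\cap s^{-1}(i)|-\frac{|I|}r\Big|,$$
the maximum being over all intervals of $H$ and all $i\in[r]$. Then
$$\sum_{w\in I}g_{s(w)}(T^wx)\le\sum_i\gamma_i\,|I\cap s^{-1}(i)|\le\ep|I|+r\,d_H(s).$$
Adding up the pieces of $H$, we obtain
$$\sum_{w\in H}g_{s(w)}(T^wx)\le\ep\ell+mq\,\big(1+r\,d_H(s)\big).$$
The right side does not depend on $x$.

For uniformly random $s$ and fixed $i$, the quantity inside the absolute value in $d_H(s)$ is a difference of two partial sums of $\ell$ independent centred variables bounded by $1$. Doob's maximal inequality therefore gives $\E_s\,d_H(s)\le4r\sqrt\ell$. By \eqref{ell}, the average of the right side above is at most $2\ep\ell$. Summing over the sets $H$, and allowing $1$ for each remaining point, we conclude that
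$$\E_s\max_{x\in L}\sum_{w\in W}g_{s(w)}(T^wx)\le2\ep|W|+R.$$
This is at most $3\ep|W|$ when $|W|\ge R/\ep$.
\end{proof}

\end{document}
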